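\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathrm{Zer}}
\newcommand{\chig}{\chi^{\mathrm{gen}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\PR}{\mathbf{P}_{\R}}
\newcommand{\NPR}{\mathbf{NP}_{\R}}
\newcommand{\PHR}{\mathbf{PH}_{\R}}
\newcommand{\CH}{\mathbf{CH}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\SIGN}{SIGN}
\DeclareMathOperator{\card}{card}

\begin{document}

\title[From emptiness to topology]{From deciding emptiness to computing the topology of semi-algebraic sets}
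\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of arithmetic operations and comparisons needed to compute topological invariants of a semi-algebraic set from the coefficients of its defining polynomials. We prove that if the emptiness of a real quartic can be decided by constant-free computation trees of polynomial depth, then such trees also compute the generalized Euler-Poincar\'e characteristic, all the Betti numbers, and the homotopy type of arbitrary semi-algebraic sets. The converse holds already for the Euler-Poincar\'e characteristic. Unconditionally, we show that the homotopy type is determined by the answers to polynomially many queries in a fixed level of the real polynomial hierarchy. In the Blum-Shub-Smale model, we show that the Euler-Poincar\'e characteristic is computable in polynomial time if and only if $\PR=\NPR$ and the discrete counting hierarchy is contained in $\PR$.
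\end{abstract}

\maketitle

\section{Introduction}

Let $S\subset\R^k$ be a semi-algebraic set. The most basic algorithmic problem about $S$ is to decide whether it is empty. This problem is $\NPR$-complete in the Blum-Shub-Smale (BSS) model, even for the zero set of one polynomial of degree four \cite{BCSS}. Computing topological invariants of $S$ appears to be much harder. The generalized Euler-Poincar\'e characteristic can be computed in singly exponential time \cite{BPR05}, but together with emptiness it is complete, under Turing reductions, for Meer's counting class $\#\PR$ \cite{Meer,BC2}. Computing the Betti numbers is $\mathbf{PSPACE}$-hard \cite{BC2}, and Basu and Zell \cite{BZ} showed that the compact version of the whole real polynomial hierarchy $\PHR$ reduces to it. These reductions all lead from decision problems to topology.

For sets defined by symmetric polynomials of fixed degree, emptiness can be decided in polynomial time by the degree principle of Timofte \cite{Timofte}. Basu and Riener \cite{BR} asked whether topological invariants then become easy as well, and proved that the Euler-Poincar\'e characteristic does. In this article we ask the same question without symmetry: if emptiness can be decided with few arithmetic operations, can the topology be computed with few arithmetic operations? We prove that the answer is yes, for the Euler-Poincar\'e characteristic and for every homotopy invariant.

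The closest earlier results are the transfer theorems based on point location, surveyed in \cite{Koiran}. For machines without multiplication, Fournier and Koiran \cite{FK} used the linear decision trees of Meyer auf der Heide \cite{MadH} to reduce real problems to discrete ones. B\"urgisser and Cucker \cite{BC1} extended this to counting and to the topology of semi-linear sets. When multiplication is allowed, Grigoriev \cite{Grigoriev} showed that few \emph{comparisons} suffice for point location, but the polynomials he tests are products of exponentially many factors. Koiran and Perifel \cite{KP} obtained a transfer theorem by assuming that such polynomials, and all others in the class $\mathbf{VPSPACE}$, are easy to evaluate. An algorithm for emptiness is not known to help in evaluating them, so we have to proceed differently. Finally, for inputs given in binary, Meiburg \cite{Meiburg} recently placed emptiness and the Euler-Poincar\'e characteristic in the counting hierarchy $\CH$ (see also \cite{OpenAI}). Our inputs are arbitrary real numbers.

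We begin with some notation.

\begin{notation}
Let $s,k,d\geq1$ and $\ell=s\binom{k+d}{d}$. We identify a tuple $(P_1,\ldots,P_s)$ of polynomials of degree at most $d$ in $\R[X_1,\ldots,X_k]$ with its vector of coefficients $u\in\R^\ell$. If $\Phi$ is a Boolean formula with atoms $P_i=0$, $P_i>0$, $P_i<0$, then $S_\Phi(u)\subset\R^k$ is the set that it defines. The set of real zeros of $P$ is written $\ZZ(P)$.
\end{notation}

\begin{notation}
We write $\chig$ for the generalized Euler-Poincar\'e characteristic \cite{Dries}. It is additive, it is invariant under semi-algebraic homeomorphisms, and on compact sets it is the alternating sum of the Betti numbers. For $u,u'\in\R^\ell$ we write $u\approx u'$ if, for \emph{every} $\Phi$, the sets $S_\Phi(u)$ and $S_\Phi(u')$ are homotopy equivalent and have the same $\chig$.
\end{notation}

\begin{definition}
A \emph{program} starts from $0$, $1$ and the inputs, and at each step adds, subtracts or multiplies two earlier values. A \emph{tree} may in addition branch three ways on the sign of an earlier value. Each leaf carries a label, which is the output. The \emph{depth} of a tree is the largest number of steps on a path.
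\end{definition}

Thus depth counts the ring operations and comparisons performed on the coefficients, which is the measure of complexity used in \cite{BPR,BR}. Discrete work is not counted, and a different tree may be used for each input size. No constants other than $0$ and $1$ are available.

\subsection{Main results}

Our main theorem is the following.

\begin{theorem}\label{thm:main}
The following statements are equivalent.
\begin{enumerate}
\item For $P\in\R[X_1,\ldots,X_k]$ of degree at most $4$, the emptiness of $\ZZ(P)$ is decided by trees of depth $k^{O(1)}$.
\item For such $P$, the number $\chig(\ZZ(P))$ is computed by trees of depth $k^{O(1)}$.
\item For all $s,k,d$ there is a tree of depth $\ell^{O(1)}$ such that $u\approx u'$ whenever $u$ and $u'$ reach the same leaf.
\item For each fixed $\omega$, every set defined by a first-order formula of length $n$ with $\omega$ blocks of quantifiers is decided by a tree of depth $n^{O(1)}$.
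\end{enumerate}
\end{theorem}

With suitable labels, the tree in (3) computes $\chig(S_\Phi(u))$, the integral homology groups of $S_\Phi(u)$, or any other homotopy invariant. The sets need not be closed, bounded or non-singular. The implication from (1) to (4) is not the usual collapse argument: a tree is a table of exponential size, so its computations cannot be placed under a quantifier.

The next theorem is unconditional. It goes in the direction opposite to that of \cite{BZ}.

\begin{theorem}\label{thm:oracle}
There is a BSS machine without constants, with an oracle in a fixed level of $\PHR$, which takes as input $s,k,d$ and $u\in\R^\ell$, runs in time $\ell^{O(1)}$, and outputs a bit string $c(u)$ such that $c(u)=c(u')$ implies $u\approx u'$.
\end{theorem}

If $\PR=\NPR$ then $\PHR=\PR$ and the oracle can be removed. This has the following consequence.

\begin{corollary}\label{cor:lower}
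Suppose that $\chig$, or some homotopy invariant of semi-algebraic sets, cannot be computed by trees of depth $\ell^{O(1)}$, even when a fixed finite set of real constants is allowed. Then $\PR\neq\NPR$.
\end{corollary}

When discrete work is counted too, the difficulty of the Euler-Poincar\'e characteristic splits exactly into a real decision problem and a discrete counting problem. Recall that $\CH=\mathbf{PP}\cup\mathbf{PP}^{\mathbf{PP}}\cup\cdots$, and that a function in $\#\PR$ counts the real witnesses, possibly infinitely many, of an $\NPR$ machine.

\begin{theorem}\label{thm:BSS}
The following statements about BSS machines over $\R$ are equivalent.
\begin{enumerate}
\item[(a)] For $P$ of degree at most $4$, $\chig(\ZZ(P))$ is computable in polynomial time.
\item[(b)] Every function in $\#\PR$ is computable in polynomial time.
\item[(c)] $\PR=\NPR$, and every language in $\CH$ belongs to $\PR$.
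\end{enumerate}
\end{theorem}

\begin{remark}
We do not determine whether the statements in Theorems \ref{thm:main} and \ref{thm:BSS} are true, and they are expected to be false. The theorems say that a superpolynomial arithmetic lower bound for any of these invariants is also one for emptiness. They give no unconditional improvement of known running times. Theorem \ref{thm:main} is proved only for constant-free trees.
\end{remark}

\subsection{Outline of the main techniques}

We construct a family of subsets of $\R^\ell$, each defined by a formula of polynomial length with a bounded number of quantifier blocks, such that membership in these sets determines $u$ up to $\approx$ (Theorem \ref{thm:family}). Subresultants and Thom encodings are not available for this purpose, since we know no such formulas for them.

We first give short names to the elements of a finite definable set, uniformly in real parameters. Short labels for real roots also occur in \cite{OpenAI}, where they are compressed Thom encodings and are checked by counting. Our names are checked without counting, and use only the relative positions of the elements. We then identify connected components by a descent modelled on Canny's roadmap construction \cite{Canny}. The descent may be very long, but each point on it has a short name. To pass from components to homotopy types we use compact approximation \cite{GV} and Thom's isotopy lemma, in the spirit of the bound of Basu and Vorobjov \cite{BV} on the number of homotopy types.

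It remains to locate the input with respect to exponentially many sets, using only emptiness tests. We use a halving argument in which a majority vote is represented by a small sample, an idea from learning theory \cite{BCGKT}. The difficulty is to describe the sample points by existential formulas, and here we use the leaves of the assumed trees.

In \S\ref{sec:prelim} we collect the facts that we need. The family is constructed in \S\ref{sec:families}. The algorithms and the proofs of the main theorems are in \S\ref{sec:algorithms}, and a combinatorial lemma is proved in the appendix.

\section{Mathematical Preliminaries}\label{sec:prelim}

\subsection{Semi-algebraic sets}
We use the following standard facts freely \cite{BPR,Dries}. A semi-algebraic function of one variable is continuous outside a finite set and is piecewise monotone. A semi-algebraic condition on $t$ is either true for all small $t>0$ or false for all small $t>0$. A semi-algebraic set is semi-algebraically homeomorphic to its intersection with every sufficiently large open ball about the origin.

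A point $z\in Z\subset\R^h$ is a \emph{local lexicographic minimum} of $Z$ if it is the lexicographically least point of some neighborhood of $z$ in $Z$.

\begin{lemma}\label{lem:lex}
A semi-algebraic set has finitely many local lexicographic minima.
\end{lemma}

\begin{proof}
Otherwise the set of these minima contains a non-constant arc on which each coordinate is constant or strictly monotone. An interior point of this arc is not a local lexicographic minimum.
\end{proof}

\subsection{Short formulas}
Formulas are written in the language $\{0,1,+,-,\times,<\}$. There will always be a size parameter $n$, and $\poly$ denotes a quantity bounded by a polynomial in $n$.

\begin{definition}
A formula is \emph{short} if it has length $\poly$ and has $O(1)$ blocks of quantifiers in prenex form. A set is short if a short formula defines it. A family $(A_w)$ of subsets of $\R^\ell$, indexed by the bit strings of length $\poly$, is short if $\{(w,u)\mid u\in A_w\}$ is short. A family of partial maps is short if the family of their graphs is. Two points are in the same \emph{class} of $(A_w)$ if they belong to the same sets $A_w$.
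\end{definition}

Shortness is preserved by quantifying over a block of variables, and by forming a Boolean combination of $\poly$ formulas with a common bound on the number of blocks. We nest these operations only a bounded number of times.

Bit strings, and hence integers of absolute value $2^{\poly}$, can be used as variables. By repeated squaring, the relation $y=x^m$ between such an integer $m$ and positive reals $x,y$ is short. Similarly, the value of a program with $\poly$ steps, given by a binary code, can be expressed with one auxiliary variable for each step. These variables are uniquely determined, so they may be quantified either existentially or universally. All the formulas of \S\ref{sec:families} can be written down in polynomial time from the given ones.

\subsection{Quantifier elimination}

\begin{proposition}[{\cite[Theorems 14.16 and 7.30]{BPR}}]\label{prop:QE}
Consider a formula in $\poly$ variables with $O(1)$ blocks of quantifiers. Suppose that its polynomials have integer coefficients, and that their number, degrees and coefficient bit sizes are at most $2^{\poly}$. Then it is equivalent to a quantifier-free formula satisfying bounds of the same form. Such a set of polynomials has at most $2^{\poly}$ realizable sign conditions.
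\end{proposition}

\begin{corollary}\label{cor:thin}
Let $A\subset\R^\ell\times\R^m$ be short, with fibers $A_u\subset\R^m$.
\begin{enumerate}
\item If $A$ has empty interior, it lies in the zero set of a non-zero integer polynomial of degree and bit size at most $2^{\poly}$.
\item If $A_u$ has empty interior, it lies in the zero set of a non-zero real polynomial of degree at most $2^{\poly}$.
\item If $A_u$ is finite, it has at most $2^{\poly}$ elements.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), multiply the non-zero polynomials of a quantifier-free description. For (2), do the same after substituting $u$. For (3), apply (2) to the projections on the coordinate axes.
\end{proof}

\subsection{Compact approximation}
A property holds \emph{for $1\gg\eta_1\gg\cdots\gg\eta_r>0$} if it holds whenever each $\eta_i>0$ is small enough in terms of the preceding ones.

Let $\sigma$ be a sign condition on polynomials $P_0,\ldots,P_s$ in $k$ variables. Define $S_\sigma^{\delta,\eps}$ by replacing the conditions $P_i>0$, $P_i<0$ and $P_i=0$ of $\sigma$ with $P_i\geq\delta$, $P_i\leq-\delta$ and $|P_i|\leq\eps$ respectively.

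\begin{proposition}[{\cite[Lemma 1.9 and Theorem 1.10]{GV}}]\label{prop:GV}
Let $P_0=|X|^2-\rho$, and let $S$ be the union of the realizations of a set $\Psi$ of sign conditions, all with $\sigma(P_0)\leq0$. For $1\gg\delta_k\gg\eps_k\gg\cdots\gg\delta_0\gg\eps_0>0$, the set $S$ is homotopy equivalent to
\[
\bigcup_{j=0}^k\ \bigcup_{\sigma\in\Psi}S_\sigma^{\delta_j,\eps_j}.
\]
\end{proposition}

In \cite{GV} only realizable sign conditions are used. The others contribute empty sets when $\eps_j\ll\delta_j$, by compactness.

\begin{proposition}[{\cite[Lemma 16.17]{BPR}}]\label{prop:thicken}
Let $Y\subset\R^k\times[0,1]$ be compact and semi-algebraic, with fibers satisfying $Y_t\subset Y_{t'}$ for $t<t'$. Then $Y_t$ is homotopy equivalent to $Y_0$ for all small $t>0$.
\end{proposition}

\section{Short families that determine the topology}\label{sec:families}

The results of this section are unconditional.

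\subsection{Names for the elements of a finite set}

Let $A\subset\{0,1\}^L$. A \emph{condition} is a triple $(t,J,\sigma)$ with $0\leq t\leq L$, $J\subset\{1,\ldots,L\}$ and $\sigma\in\{0,1\}^J$. A word $x\in A$ \emph{satisfies} it if some $y\in A$ agrees with $x$ in the first $t$ positions and has $y|_J=\sigma$. The proof of the next lemma is given in \S\ref{sec:appendix}.

\begin{lemma}\label{lem:words}
Let $\card(A)\leq N$, where $N\geq2$. Each $a\in A$ is the only element of $A$ satisfying a certain list of $O(\log^2N)$ conditions, all with $\card(J)=O(\log N)$.
\end{lemma}

\begin{proposition}\label{prop:names}
Let $A\subset\R^\ell\times\R^m$ be short, with all fibers $A_u$ finite. There is a short family of partial maps $\gamma_w\colon\R^\ell\to\R^m$ such that, for every $u$,
\[
A_u=\{\gamma_w(u)\mid \gamma_w\text{ is defined at }u\}.
\]
\end{proposition}

\begin{proof}
We may assume $m=1$, since we can name the coordinates separately and then require the resulting point to lie in $A_u$. Let $N=2^{\poly}$ bound the cardinalities of the fibers. Logarithms are to base $2$.

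\emph{Step 1: scales.} Let $D_u$ be the set of positive differences of elements of $A_u$. The set $\bigcup_uD_u^{\ell+1}\subset\R^{\ell+1}$ is short and has dimension at most $\ell$. By Corollary \ref{cor:thin}, a non-zero integer polynomial of degree and bit size $2^{\poly}$ vanishes on it. At a zero with positive coordinates, the two largest terms of this polynomial differ in absolute value by a factor of at most the number of terms.

Call $(\delta_1,\ldots,\delta_j)$ \emph{dependent} if there are integers $m_i$, not all zero, with
\[
|m_i|\leq H,\qquad \Big|\sum_im_i\log\delta_i\Big|\leq H.
\]
By the preceding paragraph we can choose the integer $H=2^{\poly}$ so that, for every $u$, all tuples in $D_u^{\ell+1}$ are dependent.

Define $b_1,b_2,\ldots$ by letting $b_i$ be the least element of $D_u$ such that $(b_1,\ldots,b_i)$ is not dependent. The process stops with a tuple of length $r\leq\ell$. A short formula defines this tuple from $u$, because the conditions on the $b_i$ can be checked simultaneously.

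For $\delta\in D_u$ the tuple $(b_1,\ldots,b_r,\delta)$ is dependent, and necessarily $m_{r+1}\neq0$. Hence there is an integer $e$ with $|e|\leq H$ such that
\begin{equation}\label{eq:scale}
\lambda=2^e\prod_{i=1}^rb_i^{-m_i/m_{r+1}}
\quad\text{satisfies}\quad \delta/2<\lambda\leq\delta.
\end{equation}

\emph{Step 2: separating tests.} For $\lambda$ of the form \eqref{eq:scale} and an integer $0\leq i\leq4N$, consider the test
\begin{equation}\label{eq:test}
A_u\cap[x+i\lambda,\ x+(i+1)\lambda)\neq\emptyset .
\end{equation}
These tests are indexed by $(r,m_1,\ldots,m_{r+1},e,i)$, so they form a short family $T_1,\ldots,T_L$ with $L=2^{\poly}$. We claim that they separate the points of $A_u$.

Let $x<x'$ be in $A_u$, put $\delta=x'-x$, and choose $\lambda$ as in \eqref{eq:scale}. Let $y$ be the least element of $A_u$ such that $y\geq x'$ and $A_u\cap(y,y+2\delta]=\emptyset$. Then $y-x\leq2N\delta$, so $i=\lfloor(y-x)/\lambda\rfloor\leq4N$. The point $x$ passes the test \eqref{eq:test}, with witness $y$. The point $x'$ fails it, since
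\[
x'+i\lambda>y-\lambda+\delta\geq y,\qquad x'+(i+1)\lambda\leq y+\lambda+\delta\leq y+2\delta.
\]

\emph{Step 3: names.} The tests embed $A_u$ in $\{0,1\}^L$. Under this embedding a condition $(t,J,\sigma)$ becomes the short formula
\begin{equation}\label{eq:condition}
(\exists y\in A_u)\ \Big[(\forall j\leq t)\,\big(T_j(y)\Leftrightarrow T_j(x)\big)\ \wedge\ \bigwedge_{j\in J}\big(T_j(y)\Leftrightarrow\sigma_j=1\big)\Big].
\end{equation}
A list of conditions as in Lemma \ref{lem:words} is coded by a string $w$ of length $O(\log^3N\log L)=\poly$. Let $\gamma_w(u)$ be the element of $A_u$ satisfying this list, whenever there is exactly one. By Lemma \ref{lem:words}, every element of $A_u$ arises in this way.
\end{proof}

\begin{corollary}\label{cor:representatives}
For every short family in $\R^\ell$ there is a short family of points $z_c$, defined for some of the strings $c$, which meets every class.
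\end{corollary}

\begin{proof}
We use the usual rule for choosing a point of a non-empty semi-algebraic set $X\subset\R$ \cite[Chapter 6]{Dries}. Take the least element if there is one. Otherwise let $(a,b)$ be the largest interval in $X$ with $a=\inf X$, and take $(a+b)/2$, $a+1$, $b-1$ or $0$, according to which of the ends are finite.

The relation $z\sim z'$ of being in the same class is short. Call $z$ \emph{canonical} if, for each $i$, the coordinate $z_i$ is the point chosen from
\[
\{z_i'\mid z'\sim z,\ z'_1=z_1,\ldots,z'_{i-1}=z_{i-1}\}.
\]
This is a short condition, and each class contains exactly one canonical point. Apply Proposition \ref{prop:names}, with no parameters, to the finite set of canonical points.
\end{proof}

\subsection{Connected components}

\begin{proposition}\label{prop:components}
Let $U\subset\R^m$ be short and open. There is a short family such that two points of $U$ in the same class lie in the same connected component of $U$.
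\end{proposition}

\begin{proof}
Put $h=m+1$ and
\[
Z=\{(y,x)\in\R^h\mid y\geq1+|x|^2\text{ and the open ball }B(x,1/y)\text{ lies in }U\}.
\]
This set is closed, and it becomes compact when its first coordinate is bounded above. For $x\in U$ let $\iota(x)=(y,x)\in Z$ with $y$ least. Since $Z$ projects into $U$, it suffices to determine the component of $\iota(x)$ in $Z$.

Write $z|_j$ for the first $j$ coordinates of $z$. For $a\in\R^j$ let $Z_a=\{z\in Z\mid z|_j=a\}$, and let $\Gamma(a)$ be the set of local lexicographic minima of $Z_a$. By Lemma \ref{lem:lex} and Proposition \ref{prop:names}, $\Gamma(a)=\{\gamma_{j,w}(a)\}$ for a short family of partial maps.

We define two kinds of partial maps from $Z$ to $Z$, which we call \emph{moves}. Let $0\leq j<h$ and $z\in Z$, and put $a=z|_j$ and $t=z_{j+1}$.

\emph{The move $L_j$.} When $Z_{(a,\tau)}\neq\emptyset$, let $\pi(\tau)$ be the lexicographically least of the points of this compact set nearest to $z$. Thus $\pi(t)=z$. Suppose that $\pi$ is defined and continuous on $(t-\eta,t]$ for some $\eta\in(0,1]$. Take the largest such $\eta$ and put $L_j(z)=\pi(t-\eta/2)$.

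This move is defined whenever $z$ is not a local minimum of the $(j+1)$-st coordinate on $Z_a$. Indeed, the semi-algebraic function $|\pi(\tau)-z|$ then tends to $0$ along a sequence $\tau\uparrow t$. It is therefore defined on an interval to the left of $t$ and has limit $0$.

\emph{The move $M_{j,w}$.} It is defined when $z=\gamma_{j+1,w}(a,t)$. Let $O$ be the largest open subset of $\R$ on which $\gamma_{j+1,w}(a,\cdot)$ is defined and continuous. If $t\notin O$, put $M_{j,w}(z)=z$. Otherwise let $\tau_0$ be the left end of the component of $O$ containing $t$, and put
\[
M_{j,w}(z)=\lim_{\tau\downarrow\tau_0}\gamma_{j+1,w}(a,\tau).
\]
The arc over $(\tau_0,t]$ stays in a compact subset of $Z_a$, so $\tau_0$ is finite and the limit exists in $Z_a$.

Wherever a move is defined, it keeps a point in its connected component of $Z$. The set $E(a)$ of all values of the maps $M_{j,w}$ on $Z_a$ is finite, because each $O$ has finitely many components and omits only finitely many points of the domain. A second application of Proposition \ref{prop:names} gives $E(a)=\{e_{j,w}(a)\}$ for a short family.

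A \emph{word} is a composite of maps of the forms
\[
L_j,\qquad M_{j,w},\qquad z\mapsto\gamma_{j,w}(z|_j),\qquad z\mapsto e_{j,w}(z|_j).
\]
Its \emph{length} is the number of factors.

\emph{Claim.} For $z\in Z$ and $0\leq j\leq h$, some finite sequence of moves leads from $z$ to a point of $\Gamma(z|_j)$, in such a way that every point visited is the value at $z$ of a word of length at most $3(h-j)$.

We use downward induction on $j$. The case $j=h$ is trivial. Let $j<h$ and $a=z|_j$. We describe a round which starts at a point $p\in\{z\}\cup E(a)$. Such a point is the value at $z$ of a word of length at most $1$. The first round starts at $z$.

By induction, we move from $p$ to a point $p'\in\Gamma(p|_{j+1})$. It has the form $\gamma_{j+1,w}(p|_{j+1})$, so it is the value at $z$ of a word of length at most $2$. If $p'$ is a local minimum of the $(j+1)$-st coordinate on $Z_a$, then $p'\in\Gamma(a)$ and we stop. Otherwise we move to $p''=L_j(p')$, which is given by a word of length at most $3$. By induction we move on to a point of $\Gamma(p''|_{j+1})$, and then we apply a move $M_{j,w}$ defined at that point.

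The round ends at a point of $E(a)$ whose $(j+1)$-st coordinate is smaller than that of $p$. All points visited are values at $z$ of words of length at most $3+3(h-j-1)$. Since $E(a)$ is finite, we stop after finitely many rounds. This proves the claim.

Now take the family of the sets
\[
\{x\in U\mid \omega(\iota(x))\text{ and }\omega'(\iota(x))\text{ are defined and equal}\},
\]
where $\omega,\omega'$ are words of length at most $3h+1$. It is short, since all the intermediate values of a word can be quantified in one block.

Let $x,x'\in U$ be in the same class. The claim for $j=0$ gives words $\omega_0=\mathrm{id},\omega_1,\ldots,\omega_q$ of length at most $3h$, moves $f_0,\ldots,f_{q-1}$, and a constant map $\gamma_{0,w}$, such that the equalities
\[
f_i\circ\omega_i=\omega_{i+1}\quad(0\leq i<q),\qquad \omega_q=\gamma_{0,w}
\]
hold at $\iota(x)$. They then hold at $\iota(x')$ too. So moves lead from both $\iota(x)$ and $\iota(x')$ to the same point $\gamma_{0,w}$.
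\end{proof}

\subsection{Homotopy types}

\begin{theorem}\label{thm:family}
For all $s,k,d$ there is a short family in $\R^\ell$, with size parameter $\ell$, such that $u\approx u'$ whenever $u$ and $u'$ are in the same class.
\end{theorem}

\begin{proof}
Adjoin the polynomial $P_0=|X|^2-\rho$. For a set $\Psi$ of sign conditions with $\sigma(P_0)\leq0$, let $S_\Psi(u,\rho)$ be the union of their realizations.

\emph{Step 1: compact sets.} The approximating set in Proposition \ref{prop:GV} is a union of intersections, depending only on $\Psi$, of sets defined by the inequalities $\pm P_i\leq\eps_j$ and $\pm P_i\leq-\delta_j$. Rename $\delta_k,\eps_k,\ldots,\delta_0,\eps_0$ as $\eta_1,\ldots,\eta_{2k+2}$, and list these inequalities as $Q_a\leq\lambda_a(\eta)$ for $1\leq a\leq q$. Let $T_\Psi(u,\rho,v)$ be the same union of intersections of the sets $\{Q_a\leq v_a\}$.

Put $r=2k+2+q$ and $v_a(\eta)=\lambda_a(\eta)+\eta_{2k+2+a}$. Apply Proposition \ref{prop:GV}, and then Proposition \ref{prop:thicken} once for each $a$. For $1\gg\eta_1\gg\cdots\gg\eta_r>0$ we obtain homotopy equivalences
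\begin{equation}\label{eq:approx}
T_\Psi(u,\rho,v(\eta))\simeq S_\Psi(u,\rho)\qquad\text{for all }\Psi.
\end{equation}

\emph{Step 2: regular parameters.} Let $U$ be the set of $(u,\rho,v)$ with $v\in(-1,1)^q$ such that, at every $x$ with $P_0(x)\leq1$, the gradients of those $Q_a$ with $Q_a(x)=v_a$ are linearly independent. The set $U$ is short, and it is open by compactness.

The total space of the sets $T_\Psi$ over $U$ lies in $\{P_0<1\}$ and is proper over $U$. The transversal hypersurfaces $Q_a=v_a$ give it a Whitney stratification, and each stratum is mapped submersively to $U$. By Thom's first isotopy lemma \cite{Mather}, such a map is a locally trivial fibration. Hence the homeomorphism type of $T_\Psi$ is constant on each connected component of $U$.

\emph{Step 3: one infinitesimal.} Fix $(u,\rho)$ and let $G=\{\eta\mid(u,\rho,v(\eta))\in U\}$. The map $\eta\mapsto v(\eta)$ is linear and surjective, so $G$ is dense near $0$ by Sard's theorem. By Proposition \ref{prop:QE}, $G$ is defined by non-zero polynomials in $\eta$ of degree less than $K$, where $K=2^{\poly}$ does not depend on $(u,\rho)$. For $0<c<1$ consider the connected set
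\[
H_c=\{\eta\mid 0<\eta_1<c,\quad 0<\eta_{i+1}\leq\eta_i^K\ \ (1\leq i<r)\}.
\]
Let $\eta^\alpha$ and $\eta^\beta$ be distinct monomials of degree less than $K$, with $\alpha_i<\beta_i$ at the last index $i$ where they differ. On $H_c$ the ratio $\eta^\beta/\eta^\alpha$ is at most $\eta_1$ if $i=1$, and at most $\eta_i\eta_{i-1}^{1-K}\leq\eta_{i-1}$ if $i>1$. In both cases it is less than $c$.

For small $c$, therefore, each of the polynomials defining $G$ has a dominant term and a constant sign on $H_c$. As $H_c$ has non-empty interior, $H_c\subset G$. The set $H_c$ contains points at which \eqref{eq:approx} holds, so by Step 2 it holds throughout $H_c$. In particular, for all small $t>0$, the point
\[
\eta(t)=(t,t^K,\ldots,t^{K^{r-1}})
\]
lies in $G$ and satisfies \eqref{eq:approx}. The graph of this curve is short.

\emph{Step 4: the family.} Let $(A_w)$ be the family that Proposition \ref{prop:components} gives for $U$. Let $B_w$ be the set of $u$ such that, for all large $\rho$, we have $(u,\rho,v(\eta(t)))\in A_w$ for all small $t>0$. The family $(B_w)$ is short.

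Let $u,u'$ be in the same class of $(B_w)$. Take $\rho$ large and then $t$ small. The points $(u,\rho,v(\eta(t)))$ and $(u',\rho,v(\eta(t)))$ belong to $U$ and to the same class of $(A_w)$, hence to the same component of $U$. By Steps 2 and 3, $S_\Psi(u,\rho)\simeq S_\Psi(u',\rho)$ for all $\Psi$.

By the identity $\mathbf 1_{P>0}=\mathbf 1_{P\geq0}-\mathbf 1_{P=0}$, the indicator function of each $S_\Psi$ is a fixed integer combination of indicator functions of compact sets of the same form. On compact sets $\chig$ is a homotopy invariant, so $S_\Psi(u,\rho)$ and $S_\Psi(u',\rho)$ also have the same $\chig$. Finally, since $\rho$ is large, $S_\Phi(u)$ and $S_\Phi(u')$ are semi-algebraically homeomorphic to their intersections with $\{P_0<0\}$. Hence $u\approx u'$.
\end{proof}

\section{Algorithms and the proofs of the main theorems}\label{sec:algorithms}

\subsection{Algorithmic Preliminaries}

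We refer to statement (1) of Theorem \ref{thm:main} as hypothesis (E). We first record what it gives directly.

\begin{notation}
For $m\geq\ell$, let $\CC_m$ be the set of polynomials in $\ell$ variables computed by programs with at most $m$ steps, together with their negatives. Let $\SIGN(\CC_m)$ be the set of its realizable sign conditions. The number, degrees and bit sizes of these polynomials are at most $2^{m^{O(1)}}$, and so is $\card(\SIGN(\CC_m))$. We code the members of $\CC_m$ by bit strings of length $m^{O(1)}$.
\end{notation}

The set of inputs reaching a given leaf of a tree of depth $m$ is defined by at most $m$ sign conditions on members of $\CC_m$. In particular, it has an existential definition of length $m^{O(1)}$.

\begin{lemma}\label{lem:leaf}
Assume (E).
\begin{enumerate}
\item A set defined by an existential or a universal formula of length $n$ is decided by a tree of depth $n^{O(1)}$.
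\item Let $X$ be defined by an $\exists\forall$ formula of length $n$, and let $x\in X$. Some existential formula of length $n^{O(1)}$ defines a set $X'$ with $x\in X'\subset X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the standard reduction of an existential formula to one equation of degree four \cite{BCSS}. For (2), write $X$ as the projection of a set $Y$ defined by a universal formula, and choose $(x,y)\in Y$. Take a tree for $Y$ given by (1). Let $X'$ be the projection of the set of inputs which reach the same leaf as $(x,y)$.
\end{proof}

\begin{lemma}\label{lem:exnames}
Assume (E). Each point of a finite set defined by an $\exists\forall$ formula of length $n$ is the only solution of an existential formula of length $n^{O(1)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:leaf}(2), each coordinate of the point lies in a finite set $A\subset\R$ with a short existential definition. It is enough to treat the elements of $A$.

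In the proof of Proposition \ref{prop:names} with no parameters we have $r=0$ and $\lambda=2^e$. The tests \eqref{eq:test}, which separate the elements of $A$, are then short existential formulas. By Lemma \ref{lem:leaf}(1) they are decided by trees of some depth $m=\poly$. It follows that the tests $P(x)>0$, for the univariate $P\in\CC_m$, also separate the elements of $A$.

Apply Lemma \ref{lem:words} to these new tests, listed in the order of their codes. The formula \eqref{eq:condition} now has the form $\exists\forall$: the condition $y\in A$ is existential, and the intermediate values of the programs can be quantified universally together with $j$. So each element of $A$ is the only solution of a short $\exists\forall$ formula. Apply Lemma \ref{lem:leaf}(2) once more.
\end{proof}

For $\delta>0$, let $\sign_\delta(x)$ be $0$ if $|x|<\delta$, and $\sign(x)$ otherwise.

\begin{lemma}\label{lem:samples}
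Assume (E), and take $m$ as the size parameter. There is a number $\delta=2^{-2^{\poly}}$ with the following property. For each $\sigma\in\SIGN(\CC_m)$, some short existential formula has a unique solution $z_\sigma\in\R^\ell$, and
\[
\sign_\delta(P(z_\sigma))=\sigma(P)\qquad\text{for all }P\in\CC_m.
\]
\end{lemma}

\begin{proof}
Consider the system
\[
\delta|z|^2\leq1,\qquad P(z)=0\ \text{ if }\sigma(P)=0,\qquad P(z)\leq-2\delta\ \text{ if }\sigma(P)=-1.
\]
The $\delta>0$ for which it has a solution form an interval with left end $0$. By Proposition \ref{prop:QE} the right end, if finite, is a root of a non-zero integer polynomial of bit size $2^{\poly}$. So one value $\delta=2^{-2^{\poly}}$ serves for all $\sigma$.

We relax the system to a system of inequalities $F\leq c_F$, namely
\[
|z|^2\leq\frac1\delta+\frac{j_0\delta}M,\qquad
P\leq\frac{j_P\delta}M\ \text{ if }\sigma(P)=0,\qquad
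P\leq-2\delta+\frac{j_P\delta}M\ \text{ if }\sigma(P)=-1,
\]
with integers $0\leq j_0,j_P<M$. Its set of solutions $Y$ is compact and non-empty. Since $\CC_m=-\CC_m$, every point of $Y$ has the required values of $\sign_\delta$.

Any $\ell+1$ of the left-hand sides map $\R^\ell$ into a hypersurface of degree $2^{\poly}$ in $\R^{\ell+1}$, by Corollary \ref{cor:thin}. There are $2^{\poly}$ such tuples. Choose the integers $j_0,j_P$ independently and uniformly at random. By the Schwartz-Zippel lemma, a suitable $M=2^{\poly}$ admits a choice for which the right-hand sides avoid all these hypersurfaces. Then at most $\ell$ of the inequalities are equalities at any one point.

Let $z_\sigma$ be the lexicographically least point of $Y$. Let $V$ be the set defined by the equations $F=c_F$ that hold at $z_\sigma$. Near $z_\sigma$ we have $V\subset Y$, so $z_\sigma$ is a local lexicographic minimum of $V$. The set of these minima is finite by Lemma \ref{lem:lex}. It has a short $\exists\forall$ definition, because there are at most $\ell$ equations and each $c_F$ can be defined by repeated squaring. Now apply Lemma \ref{lem:exnames}.
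\end{proof}

\subsection{Point location from emptiness tests}

The following algorithm describes a tree. The set $\Sigma$ and all the choices made depend only on the outcomes of earlier comparisons.

\begin{algo}[Point location, assuming (E)]\label{alg:locate}\ \par
\noindent\textbf{Input:} a point $u\in\R^\ell$.

\noindent\textbf{Output:} the signs at $u$ of all the members of $\CC_m$.

\noindent\textbf{Procedure:} Set $\Sigma=\SIGN(\CC_m)$. Repeat the following steps until $\Sigma$ has one element, and output that element.
\begin{enumerate}
\item If there is $P\in\CC_m$ on which no sign is taken by more than three quarters of the members of $\Sigma$, choose such a $P$ and go to Step 4.
\item Otherwise let $\mu(P)$ be the majority sign on $P$. Choose $\sigma_1,\ldots,\sigma_h\in\Sigma$, with $h=m^{O(1)}$, such that for every $P\in\CC_m$ more than half of the $\sigma_i(P)$ equal $\mu(P)$.
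\item Using Lemma \ref{lem:leaf}(1), decide whether there is $P\in\CC_m$ such that
\begin{equation}\label{eq:query}
\sign(P(u))\neq\sign_\delta(P(z_{\sigma_i}))\quad\text{for more than half of the indices }i.
\end{equation}
If there is none, output $\mu$ and stop. Otherwise find the code of such a $P$ one bit at a time, by asking the same question for codes with a given prefix.
\item Evaluate $P(u)$, and keep in $\Sigma$ only those $\sigma$ with $\sigma(P)=\sign(P(u))$.
\end{enumerate}
\end{algo}

\paragraph{\sc Proof of correctness}
Suppose that the $\sigma_i$ in Step 2 are drawn independently and uniformly from $\Sigma$. By Hoeffding's inequality, the requirement fails for a given $P$ with probability at most $e^{-h/8}$. So a suitable sample exists when $h>8\ln\card(\CC_m)$.

By Lemma \ref{lem:samples}, \eqref{eq:query} holds exactly when $\sign(P(u))\neq\mu(P)$. The question in Step 3 is an existential formula in $u$ of length $m^{O(1)}$. Its quantified variables are the points $z_{\sigma_i}$ with their witnesses, the code of $P$, and the intermediate values of $h+1$ evaluations of $P$. If the answer is negative, $\mu$ is the sign condition of $u$. In all cases the sign condition of $u$ remains in $\Sigma$. \qed

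\medskip
\paragraph{\sc Complexity analysis}
Step 4 keeps at most three quarters of $\Sigma$ when it follows Step 1, and less than one quarter when it follows Step 3. There are therefore $m^{O(1)}$ rounds. Each round uses $m^{O(1)}$ trees of depth $m^{O(1)}$. The total depth is $m^{O(1)}$.

\begin{corollary}\label{cor:union}
Assume (E), and let $m\geq\ell$. One tree of depth $m^{O(1)}$ decides simultaneously all subsets of $\R^\ell$ that have trees of depth at most $m$. In particular, any union of such sets has a tree of depth $m^{O(1)}$.
\end{corollary}

\subsection{Deciding emptiness from the Euler-Poincar\'e characteristic}

A non-empty set can have $\chig=0$, so this direction also needs an argument. Assume statement (2) of Theorem \ref{thm:main}.

We can then compute in polynomial depth $\chig$ of any set defined by a conjunction of polynomially many equations and strict inequalities, whose polynomials are given by programs of polynomial length in the variables and the inputs. To do so, introduce one variable for each step of the programs, and replace $g>0$ by $gz=1$, $z=y^2$. The sum of the squares of the resulting equations has degree at most four. Its zero set is homeomorphic to $2^j$ disjoint copies of the given set, where $j$ is the number of inequalities. In particular, we can count the points of such a set when it is finite.

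\begin{algo}[Sign at an infinitesimal]\label{alg:sign}\ \par
\noindent\textbf{Input:} a point $u$. A program with $m$ steps, computing a polynomial $g(u,\eps)$, is fixed.

\noindent\textbf{Output:} the sign of $g(u,\eps)$ for all small $\eps>0$.

\noindent\textbf{Procedure:} Put $D=2^m$ and $G(\eps)=g(u,\eps)/\eps^{D+1}$.
\begin{enumerate}
\item If $\chig(\{\eps\in\R\mid g(u,\eps)=0\})=-1$, output $0$ and stop.
\item For a set $I$ of consecutive integers, let $N(I)$ be the number of $\eps>0$ with $G'(\eps)=0$ and $\min I-\frac12<G(\eps)<\max I+\frac12$. Start with $I=\{1,\ldots,2D\}$. Repeatedly replace $I$ by a half of it satisfying $N(I)<\card(I)$, until $I=\{c\}$.
\item Output $1$ if the number of $\eps>0$ with $G(\eps)=c$ is odd, and $-1$ otherwise.
\end{enumerate}
\end{algo}

\paragraph{\sc Proof of correctness}
Step 1 detects whether $g(u,\cdot)$ is identically zero. If it is not, the critical points of $G$ are roots of $\eps g'-(D+1)g$, a non-zero polynomial of degree at most $D$. So $N(I)<\card(I)$ at the start, and one of the two halves always inherits this inequality. Thus $c$ is a positive regular value of $G$ on $(0,\infty)$. The function $G$ tends to $0$ at infinity, and to $\pm\infty$ at $0$ according to the desired sign. It therefore crosses the level $c$ an odd number of times exactly when this sign is positive. \qed

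\medskip
\paragraph{\sc Complexity analysis}
The algorithm computes $O(m)$ values of $\chig$. After denominators are cleared, all the polynomials involved have programs with $O(m)$ steps. The depth is $m^{O(1)}$.

\begin{proposition}\label{prop:converse}
Statement (2) of Theorem \ref{thm:main} implies (E). Likewise, statement (a) of Theorem \ref{thm:BSS} implies $\PR=\NPR$.
\end{proposition}

\begin{proof}
We use a deformation of the kind that is standard in the critical point method (see \cite{BPR}, and \cite{OpenAI} for a similar growth criterion). Let $P$ have degree at most $4$ and coefficient vector $u$. For $\eps>0$ put
\[
F_\eps=P^2+\eps\sum_iX_i^{10},\qquad \theta(\eps)=\min_{\R^k}F_\eps/\eps.
\]
The partial derivatives of $F_\eps$ have leading forms $10\eps X_i^9$, so $F_\eps$ has finitely many critical points. Its minimum is attained at one of them.

If $\ZZ(P)\neq\emptyset$, then $\theta$ is bounded. If $\ZZ(P)=\emptyset$, then $\theta(\eps)\to\infty$ as $\eps\to0$, since otherwise a bounded sequence of minimizers would accumulate at a zero of $P$. By Corollary \ref{cor:thin}(2), the graph of $\theta$ lies on a curve of degree at most $D'=2^{k^{O(1)}}$. So in the second case its Puiseux expansion gives $\theta(\eps)\geq c\,\eps^{-1/D'}$ for some $c>0$ and all small $\eps$.

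Take $K=2D'$. For all small $\eps>0$, the finite set
\[
C_\eps=\{x\mid\nabla F_\eps(x)=0,\ F_\eps(x)^K<\eps^{K-1}\}
\]
is then non-empty if and only if $\ZZ(P)$ is. Some tree of depth $k^{O(1)}$ computes $\card(C_\eps)$ from $(u,\eps)$. For fixed $u$, all small $\eps>0$ follow the same path in it. We find this path by applying Algorithm \ref{alg:sign} at each comparison.

The construction is uniform, so it also applies to a BSS machine. In that case we treat the machine constants as part of $u$, and represent quotients by their numerators and denominators.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (3) implies (2) and (4) implies (1). By Proposition \ref{prop:converse}, (2) implies (1). Now assume (1).

We prove (4) by induction on $\omega$. Quantifier-free formulas and complements cause no difficulty, so it suffices to treat the projection of a set decided by a tree of depth $m$, in at most $m$ variables. This projection is the union, over the accepting leaves, of the projections of the corresponding sets of inputs. Each of these has an existential definition of length $m^{O(1)}$, and hence a tree of depth $m^{O(1)}$ by Lemma \ref{lem:leaf}(1). By Corollary \ref{cor:union}, so does their union.

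To prove (3), take the family of Theorem \ref{thm:family}. By (4), all its members have trees of depth $\ell^{O(1)}$. Corollary \ref{cor:union} gives one tree of depth $\ell^{O(1)}$ that determines the class of the input.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
Apply Corollary \ref{cor:representatives} to the family of Theorem \ref{thm:family}. The assertion that a given prefix extends to a string $c$ with $z_c$ in the class of $u$ is a short formula, which can be written down in polynomial time. The truth of such formulas is a problem in a fixed level of $\PHR$. The machine finds a string $c(u)$ with $z_{c(u)}$ in the class of $u$, one bit at a time. If $c(u)=c(u')$, then $u$ and $u'$ are in the same class, and so $u\approx u'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BSS}]
We use two results of \cite{BC2}: counting the real zeros of a polynomial is complete for $\#\PR$ under Turing reductions, and $\chig$ is computable in polynomial time with an oracle in $\#\PR$. The second shows that (b) implies (a).

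Assume (a). By Proposition \ref{prop:converse}, $\PR=\NPR$, and hence $\PHR=\PR$. A semi-algebraic set is finite exactly when all its points are isolated, so finiteness can be decided in polynomial time. A finite zero set is counted by $\chig$, after reduction to degree four as above. This gives (b).

Assume (b). Then $\PR=\NPR$. If a language $B$ of bit strings is in $\PR$, then counting the accepting paths of a polynomial-time Turing machine with oracle $B$ is a problem in $\#\PR$. So $\mathbf{PP}^B\subset\PR$, and (c) follows by induction.

Finally assume (c), so that $\PHR=\PR$. On inputs of length $n$, a function in $\#\PR$ has the form $u\mapsto\card(A_u)$ for a short set $A$ whose formula is computable in polynomial time. Here the machine constants are included in $u$. Finiteness of $A_u$ is a short condition, so we may test it and then replace the infinite fibers by empty ones.

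Take the maps $\gamma_w$ of Proposition \ref{prop:names}. Let $B_w$ be the set of $u$ such that $\gamma_w(u)$ is defined and is not equal to $\gamma_{w'}(u)$ for any $w'<w$. The family $(B_w)$ is short. As in the proof of Theorem \ref{thm:oracle}, we compute in polynomial time a string $c$ such that $z_c$ is in the class of $u$ for this family. Then
\[
\card(A_u)=\card\{w\mid u\in B_w\}=\card\{w\mid z_c\in B_w\}.
\]
The set of triples $(1^n,c,w)$ with $z_c\in B_w$ is a language of bit strings in $\PHR=\PR$. By \cite{ABKM}, every such language belongs to $\mathbf{P}^{\mathrm{PosSLP}}/\poly$, and $\mathrm{PosSLP}\in\CH$. The bits of the last cardinality, as a function of $(1^n,c)$, are therefore computable in $\CH/\poly$. Polynomial advice can be read from the digits of one machine constant, so $\CH\subset\PR$ implies $\CH/\poly\subset\PR$. This proves (b).
\end{proof}

\section{Appendix}\label{sec:appendix}

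\begin{proof}[Proof of Lemma \ref{lem:words}]
We use a weighted count of traces, in the style of the Sauer-Shelah lemma. For a non-empty $B\subset A$, let $B|_J$ be the set of restrictions of its elements to $J$, and put
\[
g(B)=\max_J\,(3/4)^{\card(J)}\card(B|_J).
\]
The function $g$ is monotone under inclusion, and $1\leq g(B)\leq N$. It equals $1$ on singletons and is at least $3/2$ on all other sets. A maximizing $J$ has at most $\log_{4/3}N$ elements.

Let $[x]_t$ be the set of words of $A$ that agree with $x$ in the first $t$ positions. Suppose that the conditions chosen so far define $R=[a]_{t_0}$. Initially there are none and $t_0=0$. If $R=\{a\}$ we are done. Otherwise let $t\geq t_0$ be the largest index with
\[
g([a]_t)\geq\tfrac89\,g(R).
\]
Since $\frac89\cdot\frac32>1$, we have $t<L$. Put $B=[a]_t$, choose a maximizing $J$ for $B$, and let $M=\card(B|_J)$.

Let $B'=[y]_t\subset R$ be different from $B$, and let $M'=\card(B'|_J)$. At some position $i\leq t$, all the words of $B$ have one value and all the words of $B'$ have the other. So $R$ has at least $M+M'$ restrictions to $J\cup\{i\}$, and
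\[
(3/4)^{\card(J)+1}(M+M')\leq g(R)\leq\tfrac98\,(3/4)^{\card(J)}M.
\]
This gives $M'\leq M/2$.

Choose $\sigma_1,\ldots,\sigma_q\in B|_J$ independently and uniformly, where $q=\lceil\log_2N\rceil$. The probability that they all belong to $B'|_J$ is at most $1/N$, and there are fewer than $N$ sets $B'$. Hence, for some choice, the elements of $R$ satisfying all the conditions $(t,J,\sigma_1),\ldots,(t,J,\sigma_q)$ are exactly those of $B$.

Adding the condition $(t+1,\{t+1\},a_{t+1})$ defines $[a]_{t+1}$. By the choice of $t$ we have $g([a]_{t+1})<\frac89g(R)$. So we reach $\{a\}$ after at most $\log_{9/8}N$ rounds, each of which adds $q+1$ conditions.
\end{proof}

\end{document}
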